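\documentclass[prl,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\fl{\mathsf{l}}
\def\fr{\mathsf{r}}
\def\bl{\bar{\mathsf{l}}}
\def\br{\bar{\mathsf{r}}}
\def\hp{\mathsf{p}}
\def\mr{{\vartriangleright}}
\def\ml{{\vartriangleleft}}
\def\tR{{\blacktriangleright}}
\def\tL{{\blacktriangleleft}}
\def\cR{\mathcal{R}}

\begin{document}

\title{Unbounded central charge at fixed local dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $c-d$ conjecture states that a critical, translation invariant,
nearest-neighbor chain of local dimension $d$ has central charge
$c\le d-1$. We prove that it is false, and that no function of $d$ can
replace $d-1$. For every integer $c\ge2$ we construct a Hamiltonian with
$d=26$ whose low energy spectrum converges to that of the $SO(2c)_1$
Wess-Zumino-Witten model, of central charge $c$. The proof combines an exact
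clock construction with a convergent renormalization group expansion.
\end{abstract}

\maketitle

\subsection{Introduction}

The central charge $c$ counts the gapless degrees of freedom of a critical
quantum chain. It can be read from the finite size spectrum
\cite{BCN86,A86}, and it decreases along renormalization group (RG) flows
between unitary conformal field theories (CFTs) \cite{Zam86}. It is natural
to ask whether the lattice, where the flow starts, puts a ceiling on it.

Latorre and Sierra \cite{LS24} proposed such a ceiling. Their $c-d$
conjecture says that a translation invariant nearest-neighbor Hamiltonian
with $d$ states per site, described at low energy by unitary CFTs, has total
central charge
\beq
c\le d-1 .
\label{conj}
\eeq
They verified this on many models, and the $SU(d)$ chains saturate it.
Kumar, Pujari and D'Emidio \cite{KPD25} noted that Eq.~(\ref{conj}) fails
for a loop model continued to $1<d<2$, which is not unitary and has no local
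Hilbert space. Anomalies give bounds on $c$ from below \cite{LF22,KB26}. We
know of no earlier unitary counterexample.

Here we show that $c$ is unbounded already at $d=26$. Our chains divide
themselves into cells of adjustable length. Each cell stores many fermionic
modes, and a small automaton carries them one at a time to the next cell.

The tools have a history. Clock Hamiltonians are due to Feynman and Kitaev
\cite{F85,KSV02}, and were adapted to chains in \cite{AGIK09,GI13}. Cutting
a chain into segments by means of a length dependent energy appears in
\cite{BCLP20}. Translation invariant chains can also simulate any given
finite system to a given precision \cite{KPBC22}. That is not enough here,
because one fixed interaction has to produce a conformal spectrum at
arbitrarily large sizes. We control this limit with the constructive RG for
fermions \cite{GK85,L87,GMR21}. The closest result of that kind is the
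computation by Giuliani and Mastropietro of the central charge of
non-solvable Ising models \cite{GM13}.

\subsection{The failure of the $c-d$ conjecture}

Let us first see why a large $c$ is possible. The entropy
$\frac c3\log\ell$ of an interval must be smaller than $\ell\log d$
\cite{LS24}. But conformal scaling only sets in beyond some crossover
length, and $d$ does not limit that length. A cell of $c$ sites has room for
$c$ fermionic modes. The real obstacle is that all of them must cross a
single bond. They can do so in turn, at the price of a small velocity.

We now give the precise statement, in the setting of \cite{LS24}. Let
\beq
H_L=\sum_{i=1}^L h_{i,i+1},\qquad h_{L,L+1}=h_{L,1},
\label{H}
\eeq
where $h$ is a hermitian operator on $\mathbb C^d\otimes\mathbb C^d$ that
does not depend on $L$. Let $E_0\le E_1\le\dots$ be the eigenvalues of
$H_L$. The $SO(2c)_1$ model is the unitary CFT of $2c$ free Majorana
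fermions summed over spin structures \cite{W84}. Its central charge is $c$,
and its scaling dimensions $0=x_0<x_1\le\dots$, with multiplicity, are given
by
\beq
\sum_{k}e^{-2\pi y(x_k-c/12)}
=\frac12\sum_{a=2}^4\left(\frac{\vartheta_a(iy)}{\eta(iy)}\right)^{2c}.
\label{Zcft}
\eeq

\vspace{0.3cm}
{\bf Theorem}: Let $d\ge26$. For every integer $c\ge2$ there are an
interaction $h$ and constants $e$ and $v>0$ such that, as $L\to\infty$
through multiples of $4c$,
\beq
E_{ck+i}=eL+\frac{2\pi v}{L}\Big(x_k-\frac{c}{12}\Big)+o(L^{-1})
\label{main}
\eeq
for every fixed $k\ge0$ and $0\le i<c$.
\vspace{0.3cm}

Any $c\ge d$ contradicts Eq.~(\ref{conj}). The theorem gives the Casimir
energy and every low lying level, with a single velocity.

The index $i$ labels $c$ invariant sectors, related by translations, which
differ in the position of the cells. Each sector has a unique vacuum and
carries the whole CFT. We do not add central charges over sectors.

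\subsection{A family of counterexamples}

Each site holds one qubit and one of 13 letters, so that $d=26$. The letters
are two left fillers $\fl,\bl$, two right fillers $\fr,\br$, an idle head
$\hp$, and eight active heads $\mr_\sigma,\ml_\sigma,\tR_\sigma,\tL_\sigma$
with $\sigma=\pm$. White triangles are moving heads, black triangles are
turning heads, and a bar marks a visited site.

The qubits define Jordan-Wigner fermions $a_i$. We use two gates on
neighboring qubits. The first is the fermionic swap $X$, which exchanges
$a_i$ and $a_{i+1}$. The second is
\beq
g_+=e^{i\theta b},\qquad b=i(a_{i+1}^\dagger a_i-a_i^\dagger a_{i+1}),
\eeq
and we set $g_-={\bf 1}$. The moves are listed in the following table.
\[
\begin{array}{|c|c|c|c|}
\hline
{\rm Rule}&{\rm Move}&{\rm Gate}&{\rm Condition}\\
\hline\hline
0&\hp\,\fr\to\fl\,\hp&{\bf 1}&\\ \hline
1&\mr_\sigma\,\br\to\bl\,\mr_\sigma&X&\\ \hline
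2&\mr_\sigma\,\fr\to\bl\,\tR_\sigma&g_\sigma&\\ \hline
3&\tR_\sigma\,\fr\to\ml_\sigma\,\fr&{\bf 1}&\\ \hline
4&\bl\,\ml_\sigma\to\ml_\sigma\,\br&{\bf 1}&\\ \hline
5&\fl\,\ml_\sigma\to\tL_\sigma\,\br&{\bf 1}&\\ \hline
6&x\,\tL_\sigma\to x\,\mr_\sigma&{\bf 1}&x\ne\bl\\ \hline
7&\tR_+\,x\to\tR_-\,x&e^{i\phi}&x\ne\fr,\br\\ \hline
\end{array}
\]
Table: Moves of two neighboring letters, and the gate applied to the two
qubits. The symbol $x$ runs over letters.
\vspace{0.3cm}

Let $n_\hp$ and $n_{\rm act}$ project on the idle head and on the active
heads. The interaction is
\begin{align}
h={}&(\nu+\mu\,n_\hp+3n_{\rm act})\otimes{\bf 1}\nonumber\\
&-\sum_{\rm moves}\big(|{\rm new}\rangle\langle{\rm old}|\otimes{\rm gate}
+{\rm h.c.}\big)\nonumber\\
&+\epsilon\sum_{\sigma}\big(|\tL_\sigma\,\fr\rangle\langle\hp\,\hp|
+{\rm h.c.}\big).
\label{h}
\end{align}
We call the last line the launching term. The value of $c$ enters only
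through the five numbers $\nu,\mu,\epsilon,\theta,\phi$.

The first two fix the size of the cells. A cell
$\fl\cdots\fl\,\hp\,\fr\cdots\fr$ of length $\ell$ is a box in which the
head hops by rule 0. Its lowest energy is
\beq
{\cal E}(\ell)=\mu+\nu\ell-2\cos\frac{\pi}{\ell+1},
\eeq
a strictly convex function of $\ell\ge1$. We choose
\beq
\nu=\frac{2\pi}{(c+1)^2}\sin\frac{\pi}{c+1},\quad
\mu=2\cos\frac{\pi}{c+1}-\nu c .
\eeq
Then ${\cal E}(c)={\cal E}'(c)=0$, and all other lengths cost energy.

When the heads of two adjacent cells meet, the launching term merges them
into one active head. This head sweeps back and forth and brings each mode
of the left cell next to its partner in the right cell. It then flips
$\sigma$ and retraces its steps. For cells $j$ and $j+1$, the net effect of
the excursion is
\beq
U_j=e^{i(\phi+\theta B_j)},\qquad
B_j=\frac i2\sum_{m=1}^{2c}\gamma^m_{j+1}\gamma^m_j ,
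\label{U}
\eeq
where $\gamma^m_j$ are the $2c$ Majorana operators of cell $j$. The modes
travel different distances, yet $U_j$ has an exact $O(2c)$ symmetry.

At second order in $\epsilon$ the excursions generate
\beq
H_{\rm eff}\propto\sum_j\Big(B_j+\frac\theta2\cot\phi\;B_j^2+\dots\Big).
\eeq
The first term describes $2c$ critical Majorana chains. Symmetry forbids a
mass and allows only one marginal interaction, of Gross-Neveu type, which
can be cancelled by adjusting $\phi$. This is the mechanism behind the
theorem. The proof, which controls all orders uniformly in $L$, is given in
the Supplementary Material.

\subsection{Discussion}

The local dimension does not limit the central charge. In particular,
neither $d-1$ nor any other function of $d$ can play the role of $c_{UV}$ in
a lattice version of the $c$-theorem. The relevant count in our examples is
the number of modes in an emergent cell, which $d$ does not control.

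Let us state the limits of the result. We identify the CFT through its
spectrum, as in the formulation of the conjecture, and we do not compute the
entanglement entropy. The angle $\theta$ is small, with a threshold that
depends on $c$ and that we have not estimated. The tuned values of $\phi$
and $\epsilon$ come from a fixed point theorem and have no closed form.

Two questions remain. We have not minimized $d$, and Eq.~(\ref{conj}) could
still hold for qubits or qutrits. Also, our ground states break translation
symmetry spontaneously. The conjecture of \cite{LS24} allows this, but one
may ask whether some bound survives when it is forbidden.

\onecolumngrid
\section{SUPPLEMENTARY MATERIAL}

Throughout, $c$ is fixed and $L=cM$ with $M$ a multiple of 4. We treat
$d=26$. For larger $d$, add the extra states as heads that never move and
that count as letters $x$ in rules 6 and 7. The blocks that contain them are
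inert in the sense defined below, and nothing else changes.

\subsection{Selection of the cells}

Call a sector \emph{regular} if it is generated by $M$ adjacent cells
$\fl\cdots\fl\,\hp\,\fr\cdots\fr$ of length $c$, with arbitrary qubits.
There are $c$ such sectors. Let
$\Delta=\min\{1,\nu,\min_{\ell\ne c}{\cal E}(\ell)\}>0$, with $\ell$ a
positive integer.

\vspace{0.2cm}
{\bf Lemma 1}: If $0<\epsilon\le\Delta/12$, then $H_L\ge E_0+\Delta/2$ on
the orthogonal complement of the regular sectors.
\vspace{0.2cm}

\emph{Proof.} Cut the ring at each bond whose left letter is a right filler
or a head, and whose right letter is a left filler or a head. Each resulting
block consists of left fillers, at most one head, and right fillers, in this
order. A ring without cuts has no head and counts as one block. Rules 0--7
preserve the cuts. When $x$ in rule 6 or 7 lies across a cut, its condition
holds automatically. Hence blocks evolve independently at $\epsilon=0$.

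Consider a block with an active head and ignore $\sigma$. Under rules 1--6
its word has at most one successor. It also has at most one predecessor:
$\mr$ comes from rule 1 or 6 according to its left neighbor, $\ml$ comes
from rule 3 or 4 according to its right neighbor, and $\tR,\tL$ come only
from rules 2 and 5. A word containing $\tL\,\fr$ has no predecessor, so each
orbit contains at most one such word. An active block therefore either
splits into a unique pair of idle blocks, its parents, or never splits.

Every configuration thus defines a partition of the ring into \emph{cells}
(idle blocks and parents) and \emph{inert} blocks (all others). This
partition is conserved by $H_L$, and so are the positions of the barred
letters in the cells. A piece of the partition is regular if it is a cell of
length $c$ without bars. Launching terms act only at junctions between
cells, and have norm $\sqrt2\,\epsilon$.

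Fix a sector with an irregular piece, and delete the launching terms at the
junctions of all irregular pieces. It is now conserved whether such a
junction is active, and we fix this too. The ring decouples into open runs
of $m_1,m_2,\dots$ regular cells and $n\ge1$ other blocks. Each of these $n$
blocks has energy at least $\Delta$:
\begin{itemize}
\item A block with no mobile head has energy at least $\nu$.
\item An active word has at most two neighbors under rules 1--7, so an
active block has energy at least $3-2=1$.
\item In an idle cell of length $\ell$ the head is confined to an unbarred
interval of some length $\ell'$. The energy is at least
${\cal E}(\ell')+\nu(\ell-\ell')$, which is $\ge\Delta$ unless
$\ell=\ell'=c$.
\end{itemize}
Each block contains at most two irregular pieces, so at most $4n$ terms were
deleted. The energy in the sector is then at least
$\sum_iE_{\rm open}(m_i)+n(\Delta-4\sqrt2\,\epsilon)$, where
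$E_{\rm open}(m)$ is the ground state energy of an open run.

Since $\sum_i m_i\le M$, we can place the ground states of the runs side by
side and complete the ring with idle regular cells of zero energy. The
launching terms between factors have zero expectation in this state. Hence
$E_0\le\sum_iE_{\rm open}(m_i)$. $\square$

\subsection{The regular sector}

Take two adjacent regular cells on the sites $1,\dots,2c$. Launching
produces the word $\fl^{\,c-1}\tL_\sigma\fr^{\,c}$, which we denote by
$|\sigma\rangle$. Rules 1--6 then run through $c$ rounds. In round $\alpha$
the head starts at site $c+1-\alpha$ and carries the mode of that site, by
swaps, to site $c+\alpha-1$. It applies $g_\sigma$ to this mode and the mode
at $c+\alpha$. Neither mode has been touched in an earlier round. If
$\alpha<c$, the head returns without gates to site $c-\alpha$. After round
$c$ it sits at site $2c$, and only there does rule 7 apply.

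The active words thus form a path from $|+\rangle$ to $|-\rangle$. Let
$G_\sigma$ be the product of the gates in the $c$ rounds. Then $G_-$
contains only the swaps, and the product of all gates along the path is
$e^{i\phi}G_-^{-1}G_+$. Moving the swaps through the gates $g_+$ shows that
$G_-^{-1}G_+$ is the product of the commuting rotations $e^{i\theta b}$ on
the pairs of modes $(c+1-\alpha,c+\alpha)$. Number the modes
$a_{j,\alpha}$ from left to right in even cells and from right to left in
odd cells. The product along the path is then the operator $U_j$ of
Eq.~(\ref{U}), where
\beq
B_j=i\sum_{\alpha=1}^c\big(a^\dagger_{j+1,\alpha}a_{j,\alpha}
-a^\dagger_{j,\alpha}a_{j+1,\alpha}\big),\qquad
a_{j,\alpha}=\tfrac12(\gamma_j^{2\alpha-1}+i\gamma_j^{2\alpha}).
\eeq

For each active word, undo the gates accumulated along the path from
$|+\rangle$. This change of basis is well defined because active blocks are
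disjoint. It turns $H_L$ into a Hamiltonian $H_{\rm reg}$ with three kinds
of terms:
\begin{itemize}
\item Each idle cell has a box Hamiltonian $T_0$ with a gapped ground state
of zero energy. This state has the same amplitude $u>0$ at both ends.
\item Each active block has $T_1=3+2c\nu-(\mbox{adjacency matrix of the
path})\ge1$.
\item The launching term at junction $j$ is
$\epsilon\,(|+\rangle+|-\rangle U_j^\dagger)\langle\hp\,\hp|+{\rm h.c.}$
\end{itemize}
Only the last term acts on the fermions. The charge
$Q=\sum a^\dagger a-cM/2$ is conserved. The Jordan-Wigner fermions are
antiperiodic for even $Q$ and periodic for odd $Q$. We study both boundary
conditions on the full Fock space, and project on $Q$ at the end.

We parametrize the couplings by $\theta>0$ and $t=(t_1,t_2,t_3)$, where $t$
lies in a bounded set specified below:
\beq
\kappa=\theta^4,\qquad \cot\phi=t_3\quad(0<\phi<\pi),\qquad
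\epsilon^2=\frac{\kappa\,(1+\theta t_2)}
{4u^4\,\theta\sin\phi\;\langle+|T_1^{-1}|-\rangle}.
\label{par}
\eeq
The matrix element is positive, so $\epsilon^2=O(\theta^3)$. The parameter
$t_1$ will normalize the field and does not enter $h$. Our reference
Hamiltonian is $H_0=\frac12\sum_jB_j$, which has $c$ flavors with dispersion
$\sin k_1$. For $y>0$, $\beta=yM$ and $|\omega|<\pi$, set
\beq
Z={\rm Tr}\,e^{i\omega Q-\beta H_{\rm reg}/\kappa},\qquad
Z_0={\rm Tr}\,e^{i\omega Q-\beta H_0}
=\prod_{k_1}\Big(2\cosh\frac{\beta\sin k_1-i\omega}{2}\Big)^{c}.
\eeq
The next four sections prove the following statement.

\vspace{0.2cm}
{\bf Proposition}: For every small enough $\theta>0$ there are $t$ and a
real $e_*$ such that $e^{\beta Me_*}Z/Z_0\to1$ as $M\to\infty$, for all
$y>0$, all $|\omega|<\pi$ and both boundary conditions.

\subsection{Integrating out the heads}

\emph{Norms.} We use Grassmann fields $\psi_\alpha,\bar\psi_\alpha$ at
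points $x=(\tau,j)$, with Majorana components $\xi^m$. They live on the
plane $\mathbb R\times\mathbb Z$ or on the torus $\Lambda$ of sides $\beta$
and $M$. An interaction is a sum $F=\sum_mF_m$ of charge neutral terms of
even degree $m$, whose kernels are translation invariant antisymmetric
measures. Let $|F_m|_s$ be the total variation of the kernel per unit
volume, summed over indices, with weight $(1+D/s)^4$, where $D$ is the
diameter of the $m$ points. Define
\beq
\|F\|_{s,r}=\sum_m r^m s^{2-m/2}\,|F_m|_s .
\eeq
We call $r$ the radius. On the torus we omit the weight and write
$\|F\|^\circ_{s,r}$. The map $\Pi$ wraps a kernel from the plane onto the
torus, with the phases required by the boundary conditions. It satisfies
$\|\Pi F\|^\circ_{s,r}\le\|F\|_{s,r}$. Gaussian convolution with covariance
$\Gamma$ is defined by Wick's rule and denoted by $\mu_\Gamma*$.

\emph{Rods.} Expand $Z$ in powers of $\epsilon$, using for now the physical
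time $\tau/\kappa$. Call a maximal interval during which junction $j$ is
active a rod. Nothing else acts on cells $j$ and $j+1$ during that interval,
and $[U_j,Q]=0$. We may therefore move the operators at its two ends to its
midpoint. A rod of duration $\ell$ then carries the single operator
\beq
\epsilon^2\Big[\sum_\sigma\langle\sigma|e^{-\ell T_1}|\sigma\rangle
+\langle+|e^{-\ell T_1}|-\rangle\,(U_j+U_j^\dagger)\Big].
\label{rod}
\eeq
We replace it by its Weyl symbol, obtained by substituting $\xi$ for
$\gamma$ in products of distinct Majorana operators. Since $B_j$ is a sum of
$2c$ commuting terms with eigenvalues $\pm\frac12$, the symbol of
$U_j+U_j^\dagger$ is
\beq
2\cos^{2c}(\theta/2)\,\cos\big(\phi+2\tan(\theta/2)\,B_j(\xi)\big).
\label{symbol}
\eeq

\emph{Polymers.} We proceed as for perturbations of a gapped product state
\cite{KT92}. Between consecutive rods on a cell, the head propagates from
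one end of the box to the same or the other end. In a time $\ell$ its
amplitude is $u^2$ plus a remainder bounded by $e^{-m_0\ell}$, where
$m_0=\min\{1,{\rm gap\ of\ }T_0\}$. Call the remainder a link, and give one
factor $u$ to each unlinked end of a rod. Each rod has four ends, two on
each cell. A polymer is a connected set of rods and links. A cell that stays
excited, or a block that stays active, around the whole time circle is also
a polymer, of weight $O(e^{-m_0\beta/\kappa})$. The sum over histories is
the partition function $\Xi$ of a gas of non-overlapping polymers, with
commuting Grassmann valued weights $z(P)$.

For a polymer with $n$ rods and total duration $|P|$, put
$a(P)=n+m_0|P|/4$. Fix any radius, and integrate the durations along a
spanning tree of $P$. This shows that the polymers with $n$ rods passing
through a given point contribute at most $({\rm const}\cdot\epsilon^2)^n$ to
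$\int\|z\|e^{2a}$. If two polymers overlap, one of them contains the
starting point of an interval of the other. So for small $\epsilon$ and
large $\beta$,
\beq
\int_{P'\cap P\ne\emptyset}\|z(P')\|\,e^{2a(P')}\le a(P).
\eeq
This is the Koteck\'y-Preiss condition \cite{KP86}, in its form for
continuous polymers \cite{U04}, with a factor $e^{a}$ to spare. It implies
that $W^\Lambda=-\log\Xi$ is an absolutely convergent sum over clusters of
polymers, with exponential decay in the size of the cluster. The estimate
uses only the norms of the weights, so it applies to commuting Banach
algebra valued ones.

The same sum defines $W$ on the plane, and $W$ is continuous in $t$.
Clusters much smaller than the torus lift uniquely to the plane, so
$W^\Lambda-\Pi W$ is exponentially small in $M$. Clusters with two or more
rods contribute $O(\epsilon^4/\kappa)=O(\theta^2)$ per unit of $\tau$. A
single rod contributes $-u^4/\kappa$ times the integral over $\ell$ of
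Eq.~(\ref{rod}). With Eqs.~(\ref{par}) and (\ref{symbol}) this gives, in
$\|\cdot\|_{1,r}$ for any fixed $r$,
\beq
W={\rm const}+\int d\tau\sum_j\Big[\frac{1+\theta t_2}{2}B_j
+\frac{\theta t_3}{4}B_j^2\Big]+O(\theta^2).
\label{W}
\eeq

\emph{Gaussian form.} Add and subtract $H_0$ inside the time ordered trace.
Wick's theorem gives $Z/Z_0=\int d\mu_{C^\Lambda}\,e^{\int H_0-W^\Lambda}$,
where
\beq
\hat C(k)=\frac{1}{-ik_0+\sin k_1}.
\eeq
At equal times $C$ is the average of its two limits, which matches Weyl
ordering. The superscript $\Lambda$ on a covariance denotes its sum over
images. The frequencies on $\Lambda$ obey $|k_0|\ge(\pi-|\omega|)/\beta$, so
there are no zero modes.

Let $\chi$ be smooth and even, with $0\le\chi\le1$, equal to 1 on
$[-\frac14,\frac14]$ and to 0 outside $[-\frac12,\frac12]$. For a large
$q\ge2$, set $s_n=q^n$ and define the Fourier multipliers
\beq
P_n(k)=\chi(s_nk_0)\,\chi(s_n\sin k_1).
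\eeq
We write $F\circ P_n$ for $F(P_n\psi,P_n\bar\psi)$. Now rescale the fields
by $S=1+\theta t_1P_0/2$. On $\Lambda$ this changes only finitely many
modes. By Poisson summation, the logarithm of the Jacobian is $\beta M$
times a real constant, up to $o(1)$. It remains to study
$\int d\mu_{C^\Lambda}e^{-V_0^\Lambda}$, where on the plane, dropping the
constant in Eq.~(\ref{W}),
\begin{align}
V_0&=\Big(W-\int H_0\Big)\circ S
+\big(\bar\psi,(S^2-1)\hat C^{-1}\psi\big)\nonumber\\
&=\theta\Big[t_1\big(\bar\psi,P_0\hat C^{-1}\psi\big)+t_2\int H_0
+\frac{t_3}{4}\int d\tau\sum_jB_j^2\Big]+O(\theta^2).
\label{V0}
\end{align}
The difference $V_0^\Lambda-\Pi V_0$ is exponentially small in $M$.

\emph{Symmetries.} We call an interaction on the plane symmetric if it is
invariant under
\begin{itemize}
\item the group $O(2c)$ acting on the index of $\xi^m$;
\item the reflection $\xi(\tau,j)\to(-1)^j\xi(\tau,-j)$;
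\item the map $\xi(\tau,j)\to(-1)^j\xi(\tau,j)$ combined with complex
conjugation of the coefficients.
\end{itemize}
The reflection sends $B_j$ to $B_{-j-1}$, and the other two fix $B_j$. The
polymer weights are real functions of the $B_j$, and the polymer gas is
reflection invariant. Hence $V_0$ is symmetric. All the covariances and
multipliers below respect these symmetries.

\subsection{One renormalization step}

Set $C_0=C$ and $\hat C_n=\chi(2s_nk_0)\chi(2s_n\sin k_1)\hat C$ for
$n\ge1$, and let $\Gamma_n=C_n-C_{n+1}$. Then $P_nC_n=C_n$ for $n\ge1$, and
$P_nP_{n+1}=P_{n+1}$. We write $\|\cdot\|_{n,r}$ for the norm at scale
$s_n$. Constants called $A$ do not depend on $q$. Constants called $K$ may
depend on $q$, and on the torus also on $y$ and $\omega$. Neither kind
depends on $n$, $M$ or $\theta$.

A covariance $\Gamma$ has determinant bound $\delta$ if
$|\det[\langle p_i,p'_j\rangle\Gamma(x_i-x'_j)]_{i,j\le l}|\le\delta^{2l}$
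for all points and all vectors $p_i,p'_j$ of norm at most 1. Such bounds add
when covariances are added, by Laplace expansion. By Gram's inequality one
may take $\delta^2=\int|\hat\Gamma|$. Since $|\hat C|$ diverges only as the
inverse distance to the Fermi points $(0,0)$ and $(0,\pi)$, this gives
$\delta^2\le A/s_n$ for $C_n$ and $\Gamma_n$ when $n\ge1$.

For $n=0$ we subtract $1/(1-ik_0)$, which leaves an integrable function. The
subtracted term is the time ordered propagator of one gapped mode. It has a
determinant bound independent of $\beta$ by the theorem of Pedra and
Salmhofer \cite{PS08}. Changing its equal time value adds a multiple of the
identity kernel. Twisting by $\omega$ adds a bounded multiple of
$e^{-\tau}e^{\tau'-\beta}$, with $\tau,\tau'\in[0,\beta)$. Both have bounded
Gram constants.

On $\Lambda$ the integrals become Riemann sums. The few momenta nearest to
the Fermi points add at most $K/M$ to $\delta^2$. We conclude that there is
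a $\delta$, independent of $q$, such that $C_n$ and $\Gamma_n$ have
determinant bound $\delta s_n^{-1/2}$. This holds on the plane, and also on
$\Lambda$ as long as $s_n\le M/J$, for a large enough $J=J(y,\omega)$.
Integration by parts gives
\beq
|\Gamma_n(x)|\le Ks_n^{-1}(1+|x|/s_n)^{-8}.
\label{decay}
\eeq

Let $\cR_\Gamma(F)=-\log\mu_\Gamma*e^{-F}$.

\vspace{0.2cm}
{\bf Lemma 2}: For $\Gamma=\pm C_n$ or $\Gamma_n$ one has
$\|\mu_\Gamma*F\|_{n,r}\le\|F\|_{n,r+\delta}$. The term of order $p\ge2$ in
$\cR_{\Gamma_n}(F)$ is a $p$-linear map with norm at most $K^{p-1}$, from
radius $r+\delta+2$ to radius $r$. The same holds for $\zeta\Gamma_n$ with
$0\le\zeta\le1$, and on $\Lambda$ without weights if $s_n\le M/J$.
\vspace{0.2cm}

\emph{Proof.} Contracting $2l$ of $m$ legs gives a determinant. The first
bound follows from $\sum_l\binom m{2l}\delta^{2l}r^{m-2l}\le(r+\delta)^m$.

For the second we use the tree formula for fermionic cumulants
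\cite{L87,SW00}. It writes the term of order $p$ as $1/p!$ times a sum over
trees on $p$ vertices. Each tree line carries $\Gamma_n$. The other
contractions form a determinant of the type defined above, averaged with a
probability measure.

The weight $(1+D/s_n)^4$ is at most the product of the weights of the
vertices and of the tree lines. By Eq.~(\ref{decay}), each line then costs
$Ks_n$. Each pair in the determinant costs $\delta^2/s_n$, and the powers of
$s_n$ cancel against those in the norm. There are $(p-2)!/\prod_i(d_i-1)!$
trees with degrees $d_i$, and $m!/(m-d_i)!$ ways to attach the lines to a
vertex with $m$ legs. Each vertex thus contributes at most
$\sum_{k}k\binom mk(r+\delta)^{m-k}\le(r+\delta+2)^m$. $\square$
\vspace{0.2cm}

In particular, $\cR_{\Gamma_n}$ is analytic near 0, with Lipschitz constant
at most 2 between these radii. We fix $\rho=1+4(\delta+2)$. No chain of
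estimates below loses more than $\rho-1$ in radius.

We now identify the marginal couplings of a symmetric $F$. By $O(2c)$
invariance its quadratic part is $(\bar\psi,\Sigma\psi)$, with $\Sigma$
flavor independent and odd in $k$. The other two symmetries give
$\Sigma(k_0,k_1)=\Sigma(k_0,\pi-k_1)=\overline{\Sigma(-k_0,k_1)}$. Hence, to
first order around both Fermi points,
\beq
\Sigma(k)\simeq-i\lambda_1k_0+\lambda_2\sin k_1,\qquad
\lambda_1,\lambda_2\in\mathbb R .
\eeq
There is no mass term. Next, evaluate $F_4$ per unit volume on
$\xi=\xi_++(-1)^j\xi_-$, with constant $\xi_\pm$. Invariant tensors of
$O(2c)$ are generated by Kronecker deltas, and $\xi_\pm\cdot\xi_\pm=0$. The
result is therefore $\lambda_3(i\xi_+\cdot\xi_-)^2$, and $\lambda_3$ is real
by the third symmetry.

Write $\lambda(F)=(\lambda_1,\lambda_2,\lambda_3)$. Then
$|\lambda(F)|\le A\|F\|_{n,1}$ and $\lambda(F\circ P_n)=\lambda(F)$. Let
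$O^{(n)}$ be the triple formed by the quadratic terms with
$\Sigma=-ik_0P_n^2$ and $\Sigma=\sin k_1P_n^2$, and the quartic term
$(\int d\tau\sum_jB_j^2)\circ P_n$. These are symmetric, and
\beq
\lambda_a(O^{(n)}_b)=\delta_{ab},\qquad
\|O_b^{(n)}\|_{n,\rho}\le A,\qquad O^{(n)}\circ P_{n+1}=O^{(n+1)} .
\eeq

{\bf Lemma 3}: For large $q$ one has
$\|F\circ P_{n+1}\|_{n+1,\rho}\le q^2\|F\|_{n,1}$, and likewise on $\Lambda$
without weights. If $F$ is symmetric, has no constant term and
$\lambda(F)=0$, then
\beq
\|F\circ P_{n+1}\|_{n+1,\rho}\le\frac Aq\,\|F\|_{n,1}.
\eeq

\emph{Proof.} Put $s=s_n$ and $s'=qs$. The kernel of $P_{n+1}$ is
$(1+(-1)^j)\varphi(x)$, where $\varphi$ is smooth on $\mathbb R^2$ and
$|\partial^l\varphi|\le As'^{-2-l}(1+|x|/s')^{-8}$ for $l\le2$. Convolving
one leg with it costs a factor $A$, including the weight. The term of degree
$m$ is thus multiplied by at most $(\rho A)^mq^{2-m/2}$. For
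$q\ge(\rho A)^2$ this proves the first claim, and also the second for
$m\ge6$.

For $m=2,4$, split each leg into its two Fermi point components. Terms with
total momentum near $\pi$ vanish by translation invariance. In the others,
expand the factors $\varphi(x_i-x'_i)$ around $x_i=x_1$, where $x_i$ are the
arguments of $F_m$. We expand to order $l-1$, with $l=2$ for $m=2$ and $l=1$
for $m=4$. The Taylor polynomial integrates to zero against $F_m$, because
$\lambda(F)=0$.

Let $D$ be the diameter of the $x_i$. The weighted integral of the remainder
over the $x'_i$ is at most $A(D/s')^l$ if $D\le s'$. If $D>s'$, bounding the
terms separately gives $A(D/s')^4$. Both are at most $Aq^{-l}(1+D/s)^4$. The
claim follows because $2-m/2-l=-1$. $\square$

\subsection{Tuning to the free fixed point}

Define on the plane
\beq
\cR_{\Gamma_n}(V_n)\circ P_{n+1}=V_{n+1}+e_n ,
\label{flow}
\eeq
where $e_n$ is the constant term per unit volume. It is real by symmetry.
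Inserting $P_{n+1}$ does not affect the remaining integral, since
$P_{n+1}C_{n+1}=C_{n+1}$.

It is convenient to use the Wick ordered interactions
$\tilde V_n=\mu_{C_n}*V_n$, ignoring constants. They obey
\beq
\tilde V_{n+1}=(\tilde V_n+N_n)\circ P_{n+1},\qquad
N_n=\mu_{C_{n+1}}*\big[\cR_{\Gamma_n}(V_n)-\mu_{\Gamma_n}*V_n\big],
\label{wick}
\eeq
with $V_n=\mu_{-C_n}*\tilde V_n$. By Lemma 2, $N_n$ is a continuous function
of small $\tilde V_n$, and $\|N_n\|_{n,1}\le K\|\tilde V_n\|^2_{n,\rho}$.
From Eq.~(\ref{V0}),
\beq
\lambda(\tilde V_0)=\theta\,{\cal A}t+O(\theta^2),\qquad
{\cal A}t=(t_1,\;t_1+t_2+a_0t_3,\;t_3/4),
\label{lin}
\eeq
where the real constant $a_0$ comes from the self-contraction of $B_j^2$.
The matrix ${\cal A}$ is invertible. We take $t$ in the set
$|{\cal A}t|\le1$.

\vspace{0.2cm}
{\bf Lemma 4}: Fix a large $q$. For every small enough $\theta$ there is a
$t$ such that $\|\tilde V_n\|_{n,\rho}\le K\theta q^{-n/2}$ for all $n$.
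\vspace{0.2cm}

\emph{Proof.} Consider the set of pairs $(t,(g_n)_{n\ge0})$ with
$|{\cal A}t|\le1$, $g_n\in\mathbb R^3$ and $|g_n|\le\theta q^{-n/2}$. It is
convex, and compact in the product topology. Given such a pair, define
\beq
Y_0=\tilde V_0-\lambda(\tilde V_0)\cdot O^{(0)},\qquad
Y_{n+1}=\big(Y_n+N_n-\lambda(N_n)\cdot O^{(n)}\big)\circ P_{n+1},
\eeq
where $N_n$ is evaluated at $g_n\cdot O^{(n)}+Y_n$. All the $Y_n$ are
symmetric and have $\lambda(Y_n)=0$. Choose $K_0\ge1$ with
$\|Y_0\|_{0,\rho}\le K_0\theta$. If
$\|Y_n\|_{n,\rho}\le K_0\theta q^{-n/2}$, Lemma 3 gives
\beq
\|Y_{n+1}\|_{n+1,\rho}\le\frac Aq\big(K_0\theta q^{-n/2}+K\theta^2q^{-n}\big)
\le K_0\theta q^{-(n+1)/2},
\eeq
provided $q\ge4A^2$ and $\theta$ is small. So this bound holds for all $n$.
Now define a new pair by
\beq
g'_n=-\sum_{k\ge n}\lambda(N_k),\qquad
\theta{\cal A}t'=\theta{\cal A}t-\lambda(\tilde V_0)+g'_0 .
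\eeq
Then $|g'_n|\le K\theta^2q^{-n}$, and ${\cal A}t'=O(\theta)$ by
Eq.~(\ref{lin}). The map sends our set into itself. It is continuous,
because the sums converge uniformly. The Schauder-Tychonoff theorem provides
a fixed point. There $g_0=\lambda(\tilde V_0)$ and
$g_{n+1}=g_n+\lambda(N_n)$, so $g_n\cdot O^{(n)}+Y_n$ solves
Eq.~(\ref{wick}). $\square$
\vspace{0.2cm}

We fix this $t$. It was chosen on the plane, so it does not depend on $M$,
$y$ or $\omega$. By Lemma 2,
\beq
\|V_n\|_{n,\rho-\delta}\le K\theta q^{-n/2},\qquad
|e_n|\le Ks_n^{-2}q^{-n/2}.
\label{small}
\eeq

\subsection{Finite size}

On the torus define
$V^\Lambda_{n+1}=\cR_{\Gamma_n^\Lambda}(V_n^\Lambda)\circ P_{n+1}$, keeping
the constants. Then $\int d\mu_{C_n^\Lambda}e^{-V_n^\Lambda}$ does not
depend on $n$. We compare this flow with the one on the plane through
\beq
D_n=V_n^\Lambda-\Pi\Big(V_n+\sum_{k<n}e_k\Big).
\eeq

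Write $\Gamma=\Gamma_n$ and $V(\zeta)=\cR_{\zeta\Gamma}(V_n)$ for
$0\le\zeta\le1$. This interpolation obeys Polchinski's equation
\beq
\partial_\zeta V={\cal L}_\Gamma V-\tfrac12\{V,V\}_\Gamma .
\eeq
Here ${\cal L}_\Gamma$ contracts two legs of one kernel, and
$\{\cdot,\cdot\}_\Gamma$ joins two kernels by one line. A single line
between two kernels can be unwrapped from the torus, so
$\Pi\{V,V\}_\Gamma=\{\Pi V,\Pi V\}_{\Gamma^\Lambda}$. Therefore
$\Pi V(\zeta)$ solves the torus equation up to the source
$\Pi{\cal L}_{\Gamma-\Gamma^\Lambda}V(\zeta)$, where $\Gamma^\Lambda$ is
viewed as a function on the plane.

Equation~(\ref{decay}) gives, for $s_n\le M$,
\beq
|\Gamma(x)-\Gamma^\Lambda(x)|\le Ks_n^{-1}(s_n/M)^4(1+|x|/s_n)^4 .
\eeq
Indeed, for $|x|\le\min(\beta,M)/2$ all the images are distant, and for
larger $|x|$ the right side is at least a constant times $1/s_n$. The last
factor is absorbed by the weight in the norm of $V(\zeta)$. At the cost of
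one unit of radius, the source thus has unweighted norm at most
$K(s_n/M)^4q^{-n/2}$.

The derivative of $\cR_{(1-\zeta)\Gamma^\Lambda}(\Pi V(\zeta))$ with respect
to $\zeta$ is the differential of $\cR_{(1-\zeta)\Gamma^\Lambda}$ applied to
this source. Integrating over $\zeta$ and using Lemma 2, we find
\beq
\big\|\cR_{\Gamma^\Lambda}(\Pi V_n)-\Pi\cR_\Gamma(V_n)\big\|^\circ_{n,1}
\le K(s_n/M)^4q^{-n/2}.
\eeq
The Lipschitz bound and Lemma 3 now give, as long as $D_n$ is small and
$s_n\le M/J$,
\beq
\|D_{n+1}\|^\circ_{n+1,\rho-\delta}\le2q^2\|D_n\|^\circ_{n,\rho-\delta}
+K(s_n/M)^4q^{-n/2}.
\eeq
The last term grows by a factor $q^{7/2}>2q^2$ at each step, and $D_0$ is
exponentially small in $M$. By induction,
$\|D_n\|^\circ_{n,\rho-\delta}\le K'(s_n/M)^4q^{-n/2}$, with $K'$
independent of $J$. Increasing $J$ ensures the smallness used in the
induction.

Stop at the last $n$ with $s_n\le M/J$. This $n$ tends to infinity with $M$,
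while $\beta M/s_n^2\le yJ^2q^2$ stays bounded. By Eq.~(\ref{small}), the
norm of $\Pi V_n+D_n$, integrated over the whole torus, tends to zero. This
total norm is submultiplicative, and $\rho-\delta\ge\delta$. The determinant
bound for $C_n^\Lambda$ therefore gives
\beq
\int d\mu_{C_n^\Lambda}\,e^{-\Pi V_n-D_n}\to1 .
\eeq
Also $\beta M\sum_{k\ge n}|e_k|\to0$. Let $e_*$ be the sum of all the $e_k$
and of the constants from $W$ and from the Jacobian. This proves the
Proposition. $\square$

\subsection{The spectrum}

The sum $\frac12\sum_{k_1}|\sin k_1|$ equals $1/\sin(\pi/M)$ for
antiperiodic fermions and $\cot(\pi/M)$ for periodic ones. Hence
$e^{-\beta Mc/\pi}Z_0$ converges, for every $\omega$, to the partition
function of $c$ massless Dirac fermions with the same twists. At $\omega=0$
the limits are $(\vartheta_3/\eta)^{2c}$ and $(\vartheta_2/\eta)^{2c}$. At
$\omega=\pi$ they are $(\vartheta_4/\eta)^{2c}$ and 0. By the Proposition,
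$e^{\beta M\bar e}Z$ has the same limit as $e^{-\beta Mc/\pi}Z_0$ for
$|\omega|<\pi$, where $\bar e=e_*-c/\pi$.

The Fourier coefficients of $Z$ in $\omega$ are the nonnegative traces at
fixed $Q$, so $|Z|$ is bounded by its value at $\omega=0$. By dominated
convergence, each coefficient of $e^{\beta M\bar e}Z$ converges to its free
value. Their sum converges too, and so the convergence holds in $\ell^1$. We
may thus keep the even $Q$ for antiperiodic fermions and the odd $Q$ for
periodic ones. In one regular sector of the spin chain this gives, for all
$y>0$,
\beq
\lim_{M\to\infty}{\rm Tr}\,e^{-yM(H_L/\kappa-M\bar e)}
=\frac12\sum_{a=2}^4\left(\frac{\vartheta_a(iy)}{\eta(iy)}\right)^{2c}.
\eeq

By Eq.~(\ref{Zcft}) and the continuity theorem for Laplace transforms, the
$k$-th eigenvalue of $M(H_L/\kappa-M\bar e)$ in that sector converges to
$2\pi(x_k-c/12)$. The $c$ regular sectors are unitarily equivalent. For
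small $\theta$, Lemma 1 places all other states at least $\Delta/2$ above
the ground state. This proves Eq.~(\ref{main}), with $v=\kappa c$ and
$e=\kappa\bar e/c$. $\square$

\end{document}
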